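\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\pv}{\bar{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Borel}{\mathcal{B}}
\newcommand{\salg}{\sigma\text{-}\mathrm{alg}}
\newcommand{\ralg}{\sigma\text{-}\mathrm{alg}^{\mathrm{red}}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\rh}{h^{\mathrm{Rok}}}

\begin{document}

\title[A short proof of Seward's finite generator theorem]{A short proof of Seward's finite generator theorem for actions of countable groups}
\author{Claude}
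\date{Autonomous unpublished manuscript}

\begin{abstract}
Seward proved that an ergodic measure-preserving action of a countable group on a non-atomic probability space has a generating partition with any prescribed distribution whose Shannon entropy exceeds the Rokhlin entropy of the action. We give a short, self-contained proof of the strongest form of his theorem, which allows non-free actions, an invariant sub-$\sigma$-algebra, and partitions of only part of the space. The proof combines a variable-length code with a marker that is not required to break any symmetry.
\end{abstract}
\maketitle

\section{Introduction}

Consider a countable group $G$ acting ergodically and by measure-preserving bijections on a standard probability space $(X,\mu)$. Any family $\xi$ of Borel sets generates, together with its translates, a $G$-invariant $\sigma$-algebra $\salg_G(\xi)$. A countable partition $\xi$ is \emph{generating} when this is the full Borel $\sigma$-algebra $\Borel(X)$ up to null sets. The \emph{Rokhlin entropy} of the action relative to a $G$-invariant sub-$\sigma$-algebra $\cF$ is
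$$\rh_G(X,\mu|\cF)=\inf\Big\{\sH(\xi|\cF) : \xi \text{ a countable partition},\ \salg_G(\xi)\vee\cF=\Borel(X)\Big\},$$
where $\sH(\xi|\cF)$ is conditional Shannon entropy. For a finite or countable probability vector $\pv=(p_0,p_1,\ldots)$ we put $\sH(\pv)=-\sum_i p_i\log p_i\in[0,\infty]$.

For free actions of $\Z$ and trivial $\cF$, Rokhlin \cite{Ro67} identified the above infimum with Kolmogorov--Sinai entropy. Krieger then showed that entropy also controls how many sets a generator needs.

\begin{thm*}[Krieger \cite{Kr70}, 1970]
Every free ergodic action of $\Z$ with entropy less than $\log k$ has a generating partition into $k$ sets.
\end{thm*}

The distribution of the generator can be prescribed, approximately by Denker \cite{De74} and exactly by Grillenberger and Krengel \cite{GK76}. For amenable groups see Danilenko and Park \cite{DP02}. The extension to all countable groups is due to Seward.

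\begin{thm}[Seward {\cite[Theorem 1.1]{S19}}]\label{THM MAIN}
Let $G\acts(X,\mu)$ be an ergodic measure-preserving action, free or not, of a countably infinite group on a non-atomic standard probability space. Suppose that $\cF$ is a $G$-invariant sub-$\sigma$-algebra and that $\pv$ is a finite or countable probability vector such that $\rh_G(X,\mu|\cF)<\sH(\pv)$. Then some Borel partition $\alpha=\{A_i\}$ satisfies $\mu(A_i)=p_i$ for all $i$ and $\salg_G(\alpha)\vee\cF=\Borel(X)$.
\end{thm}

The uniform vector of length $k$ gives Krieger's statement for $G$. The purpose of this paper is to give a short proof of Theorem \ref{THM MAIN} and of the two stronger forms of it established in \cite{S19}, which are Theorems \ref{THM RED} and \ref{THM XI} below. We know of no earlier proof other than Seward's. The non-ergodic version of Alpeev and Seward \cite{AS21} takes Theorem \ref{THM MAIN} as an input, and the short arguments of Keane and Serafin \cite{KS98} for $\Z$ and of Meyerovitch and Weiss \cite{MW24} for general $G$ concern countable generators.

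Seward's proof uses codes of fixed length. He first replaces a given generator by a finite one \cite[\S4]{S19}. He then builds a tower of low complexity in which every column has a typical name \cite[\S5]{S19}, and encodes these names by an error-correcting code \cite[\S\S6, 8]{S19}. The tower depends on the generator and must be encoded in its turn. This is done with a marker whose construction requires a careful analysis of stabilizers \cite[\S7]{S19}. Three observations let us dispense with these steps.

First, with codes of variable length \emph{any} tower will do. Each column is given a word whose length is about the information content of its name, and the letters of all these words are moved along orbits to wherever there is room. Only the average length matters. So the columns need not be typical, the tower need not be encoded, and the partition need not be finite.

Second, the marker need not reveal the set around which it was drawn. It is enough that it reveal some set of irrational measure, since by ergodicity such a set generates a non-atomic factor, and this factor contains towers of every height. Stabilizers then play no role.

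Third, the length of the columns in which we store the code can be fixed before the marker is chosen. Most of these columns then miss the marker altogether. We fill the others with zeros, and there are no errors to correct.

Several ingredients are borrowed. Expressible maps, reduced $\sigma$-algebras, and the form of the classical exhaustion argument given in Lemma \ref{LEM MATCH} come from \cite{S19}. Moving words one letter at a time by successive matchings is the method of \cite{S15} and \cite[\S4]{S19}, itself inspired by \cite{Kr70}. There it yields a finite generator of uncontrolled size; our point is that it is asymptotically optimal once it is applied to columns instead of points. (Hochman \cite{Ho15} also moves data within orbits, for Borel actions of $\Z$.) Coding long blocks to dilute a fixed overhead goes back to Shannon \cite{Sh48}. Coding by rank is used in \cite[Lemma 4.1]{S19}, and our estimate for it is Wyner's \cite{Wy72}. Finally, our marker is essentially the naive labeling which is described, and set aside because of its possible symmetries, at the start of \cite[\S7]{S19}. Everything that we use from these sources is proved below.

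\subsection*{Outline}
Section \ref{SECT PRELIM} recalls reduced $\sigma$-algebras and states the theorem for pre-partitions. Section \ref{SECT TOWER} provides matchings and towers. The code is built in Section \ref{SECT CODE} and the marker in Section \ref{SECT MARKER}, and Section \ref{SECT PROOF} puts the two together.

\section{Preliminaries}\label{SECT PRELIM}

\emph{For the rest of the paper, $G\acts(X,\mu)$ is an ergodic measure-preserving action of a countably infinite group on a non-atomic standard probability space.} Sets and functions are Borel, null sets are ignored, and every sub-$\sigma$-algebra is taken to contain the null sets. If $f$ maps a subset of $X$ to a countable set, then $\salg_G(f)$ denotes the $G$-invariant $\sigma$-algebra generated by the level sets of $f$. Note that it contains the domain of $f$.

A sub-$\sigma$-algebra $\cF$ is \emph{non-atomic} if the restriction of $\mu$ to $\cF$ has no atoms. Every larger $\sigma$-algebra is then non-atomic too. Moreover, if $E\in\cF$ and $t_i\geq0$ are countably many numbers with $\sum_i t_i\leq\mu(E)$, then $E$ contains pairwise disjoint sets in $\cF$ of measures $t_i$.

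For a countable partition $\xi$, let $\xi(x)$ be the piece containing $x$. Given $\cF$, choose $\cF$-measurable versions $\pi_C:X\to[0,1]$ of the conditional probabilities $\mathbb{E}(1_C|\cF)$, $C\in\xi$, with $\sum_C\pi_C=1$. Then $\pi_{\xi(x)}(x)>0$ almost everywhere, and
\begin{equation}\label{EQN ENT}
\sH(\xi|\cF)=\int_X-\sum_{C\in\xi}\pi_C\log\pi_C\,d\mu=\int_X-\log\pi_{\xi(x)}(x)\,d\mu(x).
\end{equation}
We use the standard fact that enlarging $\cF$ does not increase $\sH(\xi|\cF)$.

A \emph{pre-partition} is a countable indexed family $\alpha=\{A_i\}$ of pairwise disjoint sets, whose union we write as $\cup\alpha$. Say that $\alpha$ \emph{distinguishes} two points $x,y$ if there are $g\in G$ and $i\neq j$ with $g\cdot x\in A_i$ and $g\cdot y\in A_j$. A set $R$ belongs to the \emph{reduced $\sigma$-algebra} $\ralg_G(\alpha)$ if, for some conull $X'\subseteq X$, $\alpha$ distinguishes every point of $R\cap X'$ from every point of $X'\setminus R$. Informally, membership in $R$ can be read off from the labels along an orbit, however the points outside $\cup\alpha$ are labeled.

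\begin{lem}\label{LEM RED}
Let $\alpha=\{A_i\}$ be a pre-partition.
\begin{enumerate}
\item[\rm(i)] $\ralg_G(\alpha)$ is a $G$-invariant $\sigma$-algebra containing the null sets.
\item[\rm(ii)] If $\beta=\{B_i\}$ and $B_i\subseteq A_i$ for every index $i$ of $\beta$, then $\ralg_G(\beta)\subseteq\ralg_G(\alpha)$.
\item[\rm(iii)] If $E\in\ralg_G(\alpha)$ and $E\subseteq\cup\alpha$, then $E\cap A_i\in\ralg_G(\alpha)$ for all $i$.
\item[\rm(iv)] $\ralg_G(\alpha)\subseteq\salg_G(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). The defining condition holds for null sets and is symmetric in $R$ and $X\setminus R$. It passes to countable unions by intersecting the conull sets involved. It passes to translates because $\alpha$ distinguishes $g\cdot x$ from $g\cdot y$ whenever it distinguishes $x$ from $y$.

(ii). Points distinguished by $\beta$ are distinguished by $\alpha$.

(iii). Take $x\in E\cap A_i$ and $y\notin E\cap A_i$ in the conull set associated to $E$. If $y\notin E$, they are distinguished by hypothesis. If $y\in E$, then $y\in A_j$ for some $j\neq i$, and $g=1_G$ works.

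(iv). Let $R\in\ralg_G(\alpha)$, with associated Borel conull set $X'$, and let $\iota(x)=(1_{A_i}(g\cdot x))_{g,i}$. The sets $\iota(R\cap X')$ and $\iota(X'\setminus R)$ are disjoint and analytic. By Lusin's separation theorem \cite[Theorem 14.7]{Ke95}, some Borel set $V$ contains the first and misses the second. Then $\iota^{-1}(V)$ lies in $\salg_G(\alpha)$ and agrees with $R$ on $X'$.
\end{proof}

By (iv), Theorem \ref{THM MAIN} follows from the case $r=1$ of the next statement.

\begin{thm}[Seward {\cite[Theorem 2.3]{S19}}]\label{THM RED}
Suppose that $\cF$ is a $G$-invariant sub-$\sigma$-algebra, $\pv$ is a finite or countable probability vector, $0<r\leq1$, and $\rh_G(X,\mu|\cF)<r\cdot\sH(\pv)$. Then some pre-partition $\alpha=\{A_i\}$ satisfies $\mu(A_i)=rp_i$ for all $i$ and $\ralg_G(\alpha)\vee\cF=\Borel(X)$.
\end{thm}

\section{Matchings and towers}\label{SECT TOWER}

We will move information along orbits by maps which the decoder is able to reconstruct.

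\begin{defn}
Let $\cF$ be a $G$-invariant sub-$\sigma$-algebra. An injection $\theta:A\to X$ is \emph{$\cF$-expressible} if $A$ is a disjoint union of sets $Z_g\in\cF$, $g\in G$, such that $\theta$ agrees with $g$ on $Z_g$.
\end{defn}

Such a map preserves measure, and for every set $E$
\begin{equation}\label{EQN MOVE}
\theta(E\cap A)=\bigcup_{g\in G}g\cdot(E\cap Z_g),\qquad \theta^{-1}(E)=\bigcup_{g\in G}(Z_g\cap g^{-1}\cdot E).
\end{equation}
So every $G$-invariant $\sigma$-algebra containing $\cF$ is closed under taking images and preimages by $\theta$.

\begin{lem}\label{LEM MATCH}
If $\mu(A)\leq\mu(B)$, then there is a $\salg_G(\{A,B\})$-expressible injection $\theta:A\to B$.
\end{lem}

\begin{proof}
List $G$ as $g_1,g_2,\ldots$. At stage $n$, match $x\in A$ to $\theta(x)=g_n\cdot x$ whenever $x$ is a still unmatched point of $A$ and $g_n\cdot x$ is a still unmatched point of $B$. By induction, the set $Z_{g_n}$ of points of $A$ matched at stage $n$ lies in $\salg_G(\{A,B\})$. Let $A'\subseteq A$ and $B'\subseteq B$ consist of the points which are never matched. No translate of $A'$ meets $B'$, so one of these sets is null by ergodicity. Since $\theta$ preserves measure, $\mu(A')\leq\mu(B')$. Hence $A'$ is null.
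\end{proof}

\begin{cor}\label{COR TOWER}
Let $\cF$ be a non-atomic $G$-invariant sub-$\sigma$-algebra, let $E\in\cF$, and let the integer $n\geq1$ and the real $t>0$ satisfy $nt\leq\mu(E)$. Then there are $Y\in\cF$ with $\mu(Y)=t$ and $\cF$-expressible injections $\theta_1,\ldots,\theta_n:Y\to E$ with pairwise disjoint images.
\end{cor}

\begin{proof}
Choose disjoint subsets $E_1,\ldots,E_n\in\cF$ of $E$, each of measure $t$. Put $Y=E_1$ and match $Y$ to each $E_j$ by Lemma \ref{LEM MATCH}.
\end{proof}

We call this a \emph{tower} with \emph{base} $Y$. Its \emph{column} over $y\in Y$ is $(\theta_1(y),\ldots,\theta_n(y))$.

\section{Variable-length codes}\label{SECT CODE}

In this section the decoder is given a non-atomic invariant $\sigma$-algebra for free. We first compress a partition into an integer-valued function on a small set, and then spread out the digits of this function.

\begin{lem}\label{LEM RANK}
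Let $\cF$ be a non-atomic $G$-invariant sub-$\sigma$-algebra, let $\xi$ be a countable partition, and let $n\geq1$. Then there are $Y\in\cF$ with $\mu(Y)=1/n$ and $\rho:Y\to\{1,2,\ldots\}$ such that
$$\int_Y\log\rho\,d\mu\leq\sH(\xi|\cF)\qquad\text{and}\qquad\xi\subseteq\salg_G(\rho)\vee\cF.$$
\end{lem}

\begin{proof}
Corollary \ref{COR TOWER} with $E=X$ and $t=1/n$ gives $\cF$-expressible maps $\theta_1,\ldots,\theta_n:Y\to X$ whose images partition $X$. With $\pi_C$ as in \eqref{EQN ENT}, define the weight at $y\in Y$ of a name $c=(C_1,\ldots,C_n)\in\xi^n$ to be
$$P_c(y)=\prod_{j=1}^n\pi_{C_j}(\theta_j(y)).$$
The functions $P_c$ are $\cF$-measurable by \eqref{EQN MOVE}, and they sum to $1$. For each $y$, list the names of positive weight from heaviest to lightest, breaking ties by a fixed ordering of the countable set $\xi^n$. Let $\rho_c(y)\geq1$ be the position of $c$ in this list, and put $\rho_c(y)=\infty$ if $P_c(y)=0$. At most $1/P_c(y)$ names are at least as heavy as $c$, so $\rho_c(y)\leq1/P_c(y)$. Each $\rho_c$ is $\cF$-measurable, as it is obtained by counting the outcomes of countably many comparisons of weights.

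The true name of the column over $y$ is $c(y)=(\xi(\theta_1(y)),\ldots,\xi(\theta_n(y)))$, and for almost every $y$ it has positive weight. Set $\rho(y)=\rho_{c(y)}(y)$. By \eqref{EQN ENT},
$$\int_Y\log\rho\,d\mu\leq\int_Y-\log P_{c(y)}(y)\,d\mu(y)=\sum_{j=1}^n\int_{\theta_j(Y)}-\log\pi_{\xi(x)}(x)\,d\mu(x)=\sH(\xi|\cF).$$
For each name $c$, the set $\{y:c(y)=c\}=\{y:\rho(y)=\rho_c(y)\}$ lies in $\salg_G(\rho)\vee\cF$. By \eqref{EQN MOVE}, so does each piece $C=\bigcup_j\theta_j(\{y:c(y)_j=C\})$ of $\xi$.
\end{proof}

\begin{prop}\label{PROP CODE}
Let $\cF$ be a non-atomic $G$-invariant sub-$\sigma$-algebra, let $\xi$ be a countable partition, let $S\subseteq X$, and let $K$ be a finite set with $|K|\geq3$. If
$$\sH(\xi|\cF)<\mu(S)\cdot\log(|K|-1),$$
then there is $f:S\to K$ with $\xi\subseteq\salg_G(f)\vee\cF$.
\end{prop}

\begin{proof}
Put $k=|K|-1$ and identify $K$ with $\{0,\ldots,k-1,*\}$. Choose $n$ with $2/n+\sH(\xi|\cF)/\log k\leq\mu(S)$, and take $Y$ and $\rho$ from Lemma \ref{LEM RANK}. For $y\in Y$, let $w(y)=w_1(y)w_2(y)\cdots$ be the base $k$ expansion of $\rho(y)$ followed by the stop symbol $*$. Its length $|w(y)|$ is at most $2+\log_k\rho(y)$. Setting $Y_i=\{y\in Y:|w(y)|\geq i\}$, we obtain
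\begin{equation}\label{EQN ROOM}
\sum_{i\geq1}\mu(Y_i)=\int_Y|w(y)|\,d\mu(y)\leq\frac{2}{n}+\frac{\sH(\xi|\cF)}{\log k}\leq\mu(S).
\end{equation}

We store all the first letters in $S$, then all the second letters, and so on. Let $S_1=S$. Given $S_i$, use Lemma \ref{LEM MATCH} to pick a $\salg_G(\{Y_i,S_i\})$-expressible injection $\psi_i:Y_i\to S_i$, and let $S_{i+1}=S_i\setminus\psi_i(Y_i)$. The lemma applies because $\mu(S_i)=\mu(S)-\sum_{j<i}\mu(Y_j)\geq\mu(Y_i)$ by \eqref{EQN ROOM}. The images of the $\psi_i$ are disjoint, so we may define
$$f(\psi_i(y))=w_i(y)\qquad(i\geq1,\ y\in Y_i),$$
and $f=*$ on the rest of $S$.

Let $\cG=\salg_G(f)\vee\cF$. It contains $Y_1=Y$ and $S_1=S$. Suppose that it contains $Y_i$ and $S_i$. Then $\psi_i$ is $\cG$-expressible, so $S_{i+1}\in\cG$ and $w_i=f\circ\psi_i$ is $\cG$-measurable by \eqref{EQN MOVE}. Hence $Y_{i+1}=\{y\in Y_i:w_i(y)\neq*\}$ lies in $\cG$ as well. By induction every $w_i$ is $\cG$-measurable, and therefore so is $\rho$. Thus $\xi\subseteq\salg_G(\rho)\vee\cF\subseteq\cG$.
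\end{proof}

\section{A marker}\label{SECT MARKER}

We now show that labeling a small set with $0$'s and $1$'s suffices to provide the decoder with a non-atomic $\sigma$-algebra.

\begin{prop}\label{PROP MARKER}
For every $0<\delta<1$ there is a pre-partition $\beta=\{B_0,B_1\}$ with $\mu(B_0\cup B_1)<\delta$ such that $\ralg_G(\beta)$ is non-atomic and contains $B_1$.
\end{prop}

\begin{proof}
Pick $D_0$ with $0<\mu(D_0)<\delta/4$. Ergodicity gives a finite set $W=W^{-1}\subseteq G$ with $1_G\in W$ and $\mu(W\cdot D_0)>1-\delta/4$. The set $D=D_0\cup(X\setminus W\cdot D_0)$ has measure less than $\delta/2$ and meets $W\cdot x$ for every $x\in X$.

Identify $(X,\mu)$ with the unit interval. The function $t\mapsto\mu(W\cdot[0,t])$ is $|W|$-Lipschitz, vanishes at $0$, and is positive for $t>0$. So it takes irrational values at arbitrarily small $t$. Fix $U=[0,t]$ with $|W|^3t<\delta/2$ and $\mu(W\cdot U)$ irrational, and define
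$$B_1=W\cdot U,\qquad B_0=(D\cup W^2\cdot B_1)\setminus B_1,\qquad R=\{x\in X:W\cdot x\subseteq B_1\}.$$
The set $B_0\cup B_1=D\cup W^3\cdot U$ has measure less than $\delta$. Also $U\subseteq R$, and hence $W\cdot R=B_1$.

We claim that $W\cdot x$ meets $B_0$ for every $x\notin R$. If $W\cdot x$ misses $B_1$, then any point of $W\cdot x\cap D$ is in $B_0$. If $W\cdot x$ meets $B_1$, then $W\cdot x\subseteq W^2\cdot B_1$. As $x\notin R$, some point of $W\cdot x$ lies outside $B_1$, and that point is in $B_0$. This proves the claim. So for all $x\notin R$ and $y\in R$ there is $g\in W$ with $g\cdot x\in B_0$ and $g\cdot y\in B_1$. Thus $\ralg_G(\beta)$ contains $R$, and by Lemma \ref{LEM RED}(i) it contains $W\cdot R=B_1$.

Suppose that $\ralg_G(\beta)$ had an atom. Its translates would be atoms of the same positive measure, any two equal or disjoint, and by ergodicity they would cover $X$. Every set in $\ralg_G(\beta)$ would then have rational measure, which is false for $B_1$.
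\end{proof}

\section{The finite generator theorem}\label{SECT PROOF}

To control the distribution of our pre-partition, we will apply Proposition \ref{PROP CODE} with a set $K$ of words having fixed letter counts. For $N\geq1$, let $K_N$ be the set of finite words in which each index $i$ of $\pv$ occurs exactly $\lfloor Np_i\rfloor$ times. This set is finite, and its words have a common length which is at most $N$. The following count is standard.

\begin{lem}\label{LEM TYPE}
$\liminf_{N\to\infty}\frac1N\log|K_N|\geq\sH(\pv)$.
\end{lem}

\begin{proof}
Fix an index $d$, and write $m_i=\lfloor Np_i\rfloor$ and $q=p_0+\cdots+p_d$. Permuting only the letters $0,\ldots,d$ of one word shows that $|K_N|\geq(m_0+\cdots+m_d)!/(m_0!\cdots m_d!)$. By Stirling's formula, the logarithm of the right side divided by $N$ converges to $q\log q-\sum_{i\leq d}p_i\log p_i$. This tends to $\sH(\pv)$ as $d$ runs through the indices of $\pv$.
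\end{proof}

\begin{thm}[Seward {\cite[Theorem 8.1]{S19}}]\label{THM XI}
Suppose that $\cF$ is a $G$-invariant sub-$\sigma$-algebra, $\xi$ is a countable partition, $\pv$ is a finite or countable probability vector, $0<r\leq1$, and $\sH(\xi|\cF)<r\cdot\sH(\pv)$. Then some pre-partition $\alpha=\{A_i\}$ satisfies $\mu(A_i)=rp_i$ for all $i$ and
$$\salg_G(\xi)\vee\cF\subseteq\ralg_G(\alpha)\vee\cF.$$
\end{thm}

\begin{proof}
Since $\sH(\pv)>0$, we may reindex so that $p_0,p_1>0$. Fix $0<s<r$ with $\sH(\xi|\cF)<s\cdot\sH(\pv)$. By Lemma \ref{LEM TYPE} there is $N$ such that $K=K_N$ satisfies $|K|\geq3$ and $\sH(\xi|\cF)<\frac{s}{N}\log(|K|-1)$. Let $m\leq N$ be the length of the words in $K$. These words are rearrangements of one another and $|K|>1$, so the constant word $0^m$ is not in $K$. Fix $\delta>0$ small enough that
\begin{align}
\sH(\xi|\cF)&<(s/N-\delta)\cdot\log(|K|-1),\label{EQN RATE}\\
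(m+1)\delta&<(r-s)\cdot\min(p_0,p_1).\label{EQN SLACK}
\end{align}

Take $\beta=\{B_0,B_1\}$ from Proposition \ref{PROP MARKER} and put $\Sigma=\ralg_G(\beta)$. By \eqref{EQN SLACK} we have $m\cdot s/N\leq s<1-\delta<\mu(X\setminus B_1)$. So Corollary \ref{COR TOWER} gives $T\in\Sigma$ with $\mu(T)=s/N$ and $\Sigma$-expressible injections
$$\theta_1,\ldots,\theta_m:T\to X\setminus B_1$$
with disjoint images. Let $S$ be the set of $y\in T$ whose column misses $B_0$. Then
$$\mu(T\setminus S)\leq\sum_{j=1}^m\mu(\theta_j(T)\cap B_0)\leq\mu(B_0)<\delta.$$
By \eqref{EQN RATE} it follows that $\sH(\xi|\Sigma\vee\cF)\leq\sH(\xi|\cF)<\mu(S)\cdot\log(|K|-1)$. As $\Sigma\vee\cF$ is non-atomic and $G$-invariant, Proposition \ref{PROP CODE} provides $f:S\to K$ with
\begin{equation}\label{EQN GEN}
\xi\subseteq\salg_G(f)\vee\Sigma\vee\cF.
\end{equation}

Let $u(y)=f(y)$ for $y\in S$ and $u(y)=0^m$ for $y\in T\setminus S$. We write the word $u(y)$ along the column over $y$ and keep the labels of the marker. That is, with $B_i=\varnothing$ for $i\geq2$, we set
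$$A_i'=B_i\cup\bigcup_{j=1}^m\theta_j\big(\{y\in T:u(y)_j=i\}\big).$$
These sets are pairwise disjoint, because the tower misses $B_1$ and every column that meets $B_0$ is labeled entirely by $0$. The columns over $S$ contribute measure $\lfloor Np_i\rfloor\cdot\mu(S)\leq sp_i$ to $A_i'$. The remaining columns and the marker have total measure less than $(m+1)\delta$, and they contribute only to $A_0'$ and $A_1'$. So \eqref{EQN SLACK} gives $\mu(A_i')\leq rp_i$ for all $i$. Since $\mu$ is non-atomic and $\sum_i rp_i\leq1$, we can enlarge the sets $A_i'$ to pairwise disjoint sets $A_i$ with $\mu(A_i)=rp_i$. Let $\alpha=\{A_i\}$ and $\cR=\ralg_G(\alpha)$.

It remains to decode. Lemma \ref{LEM RED}(ii) gives $\Sigma\subseteq\cR$. So each $\theta_j$ is $\cR$-expressible and $\theta_j(T)\in\cR$. As $\theta_j(T)\subseteq\cup\alpha$, Lemma \ref{LEM RED}(iii) and \eqref{EQN MOVE} show that
$$\{y\in T:u(y)_j=i\}=\theta_j^{-1}\big(\theta_j(T)\cap A_i\big)\in\cR$$
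for all $i$ and $j$. Thus $u$ is $\cR$-measurable. Since $0^m\notin K$, we have $f^{-1}(v)=u^{-1}(v)\in\cR$ for every $v\in K$, and so $\salg_G(f)\subseteq\cR$. Now \eqref{EQN GEN} gives $\xi\subseteq\cR\vee\cF$. The latter $\sigma$-algebra is $G$-invariant, so it contains $\salg_G(\xi)\vee\cF$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{THM RED} and \ref{THM MAIN}]
If $\rh_G(X,\mu|\cF)<r\cdot\sH(\pv)$, then by definition there is a countable partition $\xi$ with $\sH(\xi|\cF)<r\cdot\sH(\pv)$ and $\salg_G(\xi)\vee\cF=\Borel(X)$. Applying Theorem \ref{THM XI} to $\xi$ gives Theorem \ref{THM RED}. When $r=1$ the resulting $\alpha$ is a partition, and Lemma \ref{LEM RED}(iv) gives $\salg_G(\alpha)\vee\cF=\Borel(X)$.
\end{proof}

\end{document}
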